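# Multivariate signatures of graph links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the multivariate signature and nullity of any graph link in a homology sphere (in particular, of any iterated torus link) at every point of the torus. We deduce that, if the Alexander polynomial is non-zero, both invariants are constant on each face, of any dimension, of the hyperplane arrangement formed by its zeros. For Seifert links this is a theorem of Orevkov.

For links of plane curve singularities we rewrite the formula in terms of mixed multiplier ideals and, in the Newton non-degenerate case, in terms of integral points under a Minkowski sum of Newton polygons. We also answer Orevkov's questions on slopes and on links at infinity.

## 1. Introduction

A *graph link* is a link in an integral homology 3-sphere whose exterior is a graph manifold. The graph links in $S^3$ are the iterated torus links. The following is known about their signatures.

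- Neumann [15] computed the equivariant signatures of positive Seifert links and the complex Seifert forms of algebraic links.
- Gilmer and Orevkov [12] computed the one-variable signature and nullity of a graph link (also in a $\mathbb Z_p$-homology sphere) at roots of unity of prime order $p$. The average signature was studied in [4].
- Orevkov [17, Prop. 10.1] proved that the multivariate signature and nullity of a positive Seifert link are constant along a family of parallel hyperplanes, which reduces them to Neumann's formula. For torus links with cores he expressed the one-variable signature via integral points in a parallelogram [17, Prop. 9.1].
- Degtyarev, Florens and Lecuona [7], [8] expressed the multivariate signature of a splice via those of the pieces.

The last two results give a recursive procedure for graph links. At exceptional characters it needs another invariant, the *slope*, which had not been computed for graph links.

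The aim of this paper is to replace the recursion by one formula with no exceptional cases. This is Theorem 5.1. It holds for all graph links and all characters, of finite or infinite order. Its shape, and in particular the subgraph $U$ which occurs in it, comes from the prime order case treated in [12].

Theorem 6.1 extends [17, Prop. 10.1] from Seifert links to all graph links with non-zero Alexander polynomial. The zeros of this polynomial form hyperplanes which are no longer parallel, and we show that the signature and nullity are constant on all faces of this arrangement. Theorems 7.1 and 8.1 extend [17, Prop. 9.1] to several variables: the first to all plane curve singularities, and the second, as a count of integral points, to all Newton non-degenerate ones.

Theorem 9.1 answers [17, Question 11.1]: the slopes of graph links are always defined, and we compute them, but the Conway function does not always give them. Theorem 10.2 answers [17, Question 11.2]: the sign rule observed there holds for a natural class of links at infinity, but not for all fibered ones.

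In §§2–4 we fix the notation and prove the auxiliary facts. The main formula and the constancy theorem are proved in §§5–6. The applications occupy §§7–10, and §11 contains examples.

## 2. Plumbing graphs (after Eisenbud and Neumann)

Let $G$ be a finite tree with vertex set $V$, integer weights $e_v$, and $r\ge1$ arrows, the $i$-th arrow being attached at $v(i)$. Let $G^+$ be the tree in which the arrowheads are also regarded as vertices. We write $w\sim v$ for adjacency in $G^+$ and $d_v$ for the valency in $G^+$.

Let $P$ be the plumbing of disk bundles over spheres $E_v$ according to $G$, and let $A=(E_v\cdot E_w)$. We assume $\det A=\pm1$, so that $\Sigma=\partial P$ is a homology sphere. The $i$-th arrow is a fiber disk $D_i$ with $D_i\cdot E_{v(i)}=1$. We set
$$L_i=\partial D_i,\qquad L=L_1\cup\dots\cup L_r,\qquad \operatorname{lk}L=\sum_{i<j}\operatorname{lk}(L_i,L_j).$$
Up to the orientations of its components, every graph link has this form [10, Ch. V]. (A forest is made connected by joining its trees to a new vertex which also carries a leaf of weight 0.)

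Let $h_v\subset\Sigma$ be a circle fiber over $E_v$. For the $i$-th arrowhead $w$, let $h_w$ be the meridian of $L_i$. The exterior $X$ of $L$ is a union of pieces $X_v=(\text{sphere with }d_v\text{ holes})\times S^1$, and in $H_1(X_v)$ we have
$$e_vh_v+\sum_{w\sim v}h_w=0.\tag{1}$$
Two disjoint fibers over $E_v$ and $E_w$ have linking number $-(A^{-1})_{vw}$.

Define linear forms $x_v(\theta)$ on $\mathbb R^r$ by $x_w=\theta_i$ for the $i$-th arrowhead $w$, and
$$e_vx_v+\sum_{w\sim v}x_w=0\qquad(v\in V).\tag{2}$$
They have integer coefficients. We write $x=(x_v)_{v\in V}$ and $m_v=x_v(1,\dots,1)$.

From now on $\theta\in\,]0,1[^r$ and $\bar\theta=(1-\theta_1,\dots,1-\theta_r)$. Let $\chi=\chi_\theta$ be the character of $H_1(X)$ which sends the $i$-th meridian to $u_i=e^{2\pi i\theta_i}$. Then $\chi(h_v)=e^{2\pi ix_v(\theta)}$. We set
$$Z=Z(\theta)=\{v\in V\mid x_v(\theta)\in\mathbb Z\},\qquad U=U(\theta)=\{v\in Z\mid w\in Z\text{ for all }w\sim v\}.$$
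Arrowheads are never in $Z$, so the vertices of $U$ carry no arrows. Let $k_0,k_1,k_2$ be the numbers of edges of $G^+$ with $0,1,2$ ends in $Z$. For $S\subset V$, let $A_S$ be the principal submatrix of $A$ on $S$. Finally, let
$$\nu(\theta)=\sum_{v\in Z}(d_v-2)=k_1+2k_2-2|Z|,\qquad \rho(\theta)=k_2-|U|-\operatorname{null}A_U .$$
We denote the standard basis vectors of $\mathbb R^V$ by $\mathbf 1_v$.

**Lemma 2.1.** *(a) No vertex of $Z$ has exactly one neighbour outside $Z$.*

*(b) Let $c\in\mathbb R^V\setminus\{0\}$ vanish at all vertices which carry arrows. If $Ac=\lambda\mathbf 1_v$, then $x_v\equiv0$.*

*Proof.* (a) follows from (2). In (b) we have $\lambda\ne0$. Moreover $\lambda x_v=(Ax)^Tc=0$, because $Ax$ is supported at the vertices which carry arrows. ∎

**Theorem 2.2** (see [10, Thm. 12.1]). *If the multivariate Alexander polynomial $\Delta_L$ is non-zero then, up to a factor without zeros on $]0,1[^r$,*
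$$\Delta_L(u)=\prod_{v\in V,\ x_v\not\equiv0}\big(e^{2\pi ix_v(\theta)}-1\big)^{d_v-2}.$$

## 3. Multivariate signatures (after Viro and Degtyarev, Florens and Lecuona)

We follow [20], [7], [8, §4]. Choose a compact connected oriented 4-manifold $N$ with $\partial N=\Sigma$ and $H_1(N)=0$. Choose connected embedded surfaces $F_i\subset N$ in general position with $\partial F_i=L_i$ and $[F_i]=0\in H_2(N,\Sigma)$. Let $W_N$ be the exterior of $\bigcup F_i$. The meridians form a basis of $H_1(W_N)$, so $\chi$ extends to $W_N$. The multivariate signature and nullity are
$$\sigma_L(\theta)=\operatorname{sign}_\chi W_N-\operatorname{sign}N,\qquad \mathrm n_L(\theta)=\dim H_1(X;\chi),$$
where $\operatorname{sign}_\chi$ is the signature of the twisted intersection form. They do not depend on the choices.

Reversing $L_i$ amounts to replacing $\theta_i$ by $1-\theta_i$, and the value $u_i=1$ means by convention that $L_i$ is deleted. So the setting of §2 covers all orientations and all points of $(S^1)^r$. For $\Sigma=S^3$ and $\lambda=e^{2\pi i\tau}$, the Levine–Tristram signature and nullity are [6, Prop. 2.5]
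$$\sigma_\lambda(L)=\sigma_L(\tau,\dots,\tau)-\operatorname{lk}L,\qquad \mathrm n_\lambda(L)=\mathrm n_L(\tau,\dots,\tau).\tag{3}$$

We use three standard facts (see [8, §2]).

- A circle bundle is acyclic if $\chi$ is non-trivial on the fiber. Hence the boundary of a regular neighbourhood of codimension two submanifolds in general position is acyclic if $\chi$ is non-trivial on all their meridians.
- The twisted signature is additive under gluing along a 3-manifold whose boundary is empty or acyclic (Novikov, Wall).
- The twisted signature of the boundary of a 5-manifold vanishes if $\chi$ extends to that manifold.

The next lemma is well known for $\Sigma=S^3$.

**Lemma 3.1.** *If $\mathrm n_L$ is constant on a connected subset of $]0,1[^r$, then so is $\sigma_L$.*

*Proof.* Surgeries on circles representing commutators do not change $H_1(W_N)$, so we may assume that $W=W_N$ has fundamental group $\mathbb Z^r$. Then $H_0(W;\chi)=H_1(W;\chi)=0$. Since $\chi$ is non-trivial on the connected manifold $\partial W$, we get $H_1(W,\partial W;\chi)=0$, and by duality $H_3(W;\chi)=0$.

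Thus the spaces $H_2(W;\chi_\theta)$ form a vector bundle over the cube, with a continuous Hermitian form. The nullity of the form is the dimension of the cokernel of $H_2(W;\chi)\to H_2(W,\partial W;\chi)$. This cokernel is $H_1(\partial W;\chi)=H_1(X;\chi)$. A continuous family of Hermitian forms of constant rank has locally constant signature. ∎

## 4. A Rokhlin-type formula with real weights

Let $Y$ be a closed oriented smooth 4-manifold with $H_1(Y)=0$. Let $F_1,\dots,F_s$ be closed oriented embedded surfaces in general position, possibly disconnected or empty, and let $F=\bigcup F_j$. Let $y_1,\dots,y_s\in\,]0,1[$ satisfy $\sum y_j\,S\cdot F_j\in\mathbb Z$ for all $S\in H_2(Y)$. Then the formula
$$\chi(\partial S)=\exp\Big(2\pi i\sum y_j\,S\cdot F_j\Big),\tag{4}$$
where $S$ is a 2-chain, defines a character of $H_1(Y\setminus F)$.

**Lemma 4.1.** *One has*
$$\operatorname{sign}_\chi(Y\setminus F)-\operatorname{sign}Y=-2\sum_{j,k}y_j(1-y_k)F_j\cdot F_k+\sum_{j<k}F_j\cdot F_k.\tag{5}$$

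The right hand side can also be written as
$$-2\sum_jy_j(1-y_j)F_j^2+\sum_{j<k}(1-2y_j)(1-2y_k)F_j\cdot F_k.\tag{6}$$
For rational weights, formulas of this kind come from the $G$-signature theorem; see [18], [11], and compare [6, §6], [19]. We give a proof for arbitrary weights. Its last step is close to the computation for generalized Hopf links in [7].

*Proof.* Let $R=\{a\in\mathbb Z^s\mid\sum a_jy_j\in\mathbb Z\}$ and $B=K(R,2)$. Let $\Lambda_j$ be the line bundle on $B$ given by the $j$-th coordinate. The homomorphism $H_2(Y)\to R$, $S\mapsto(S\cdot F_j)_j$, defines a map $Y\to B$, and $F_j$ is the zero set of a transverse section of the pull-back of $\Lambda_j$. We allow $Y$ to be disconnected. Both sides of (5) are additive and change sign with the orientation of $Y$.

Suppose that $Y=\partial\mathcal Y$ over $B$. Then $\operatorname{sign}Y$ and all $F_j\cdot F_k$ vanish. By surgery we make $\mathcal Y$ connected and simply connected. Extend the sections generically. Their zero sets are 3-manifolds in general position, and (4) extends $\chi$ to their exterior. The boundary of this exterior is the union of the exterior of $F$ and an acyclic part. Hence $\operatorname{sign}_\chi(Y\setminus F)=0$.

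So both sides of (5) depend only on the class of $Y$ in $\Omega_4(B)\otimes\mathbb Q=\mathbb Q\oplus H_4(B;\mathbb Q)$. This class is determined by $\operatorname{sign}Y$ and the matrix $(F_j\cdot F_k)$, which is a rational combination of matrices $ab^T+ba^T$ with $a,b\in R$. The formula is trivial for $\mathbb CP^2$ with $F=\varnothing$. It remains to check it, for each $a,b\in R$, in one example with $F_j\cdot F_k=a_jb_k+a_kb_j$.

Take $Y=S^2\times S^2$. Let $F'_j$ consist of $|a_j|$ vertical and $|b_j|$ horizontal spheres, oriented according to the signs of $a_j$ and $b_j$. The complement of $\bigcup F_j'$ is a product of two punctured spheres. On a punctured sphere with monodromies $e^{2\pi iz_p}$, $0<z_p<1$, the Hermitian form $i\int\alpha\wedge\bar\alpha$ on twisted $H^1$ has signature $\pm\sum(1-2z_p)$, where the sign depends only on conventions [9, Cor. 2.21]. The Hermitian form of the product is the tensor product of two such forms, so its signature is
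$$\Big(\sum a_j(1-2y_j)\Big)\Big(\sum b_j(1-2y_j)\Big).$$

Let $F_j$ be obtained by smoothing the double points of $F'_j$. Smoothing a point of sign $\varepsilon$ replaces an acyclic piece by the exterior of a Hopf annulus in the 4-ball. This adds the Levine–Tristram signature of the Hopf link, which is $-\varepsilon$. In total we add $-\sum a_jb_j$, and the result is (6). ∎

## 5. A closed formula for graph links

Integer parts of vectors are taken coordinatewise. The empty matrix has signature and nullity 0.

**Theorem 5.1.** *For any graph link $L$ as in §2 and any $\theta\in\,]0,1[^r$,*
$$\sigma_L(\theta)=2\lfloor x(\theta)\rfloor^TA\,\lfloor x(\bar\theta)\rfloor-\operatorname{sign}A+\operatorname{sign}A_U-k_0+\operatorname{lk}L,$$
$$\mathrm n_L(\theta)=k_1+k_2-2|Z|+|U|+\operatorname{null}A_U=\nu(\theta)-\rho(\theta).$$

*Proof.* Let $N$ and $F_i$ be as in §3. Set $Y=P\cup(-N)$ and $\hat D_i=D_i\cup(-F_i)$. Then $H_1(Y)=0$, and $H_2(Y)$ is the orthogonal sum of $H_2(P)$ and $H_2(-N)$. The class of $\hat D_i$ is orthogonal to the second summand, so it lies in $H_2(P)$, where it equals $A^{-1}\mathbf 1_{v(i)}$. Hence
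$$\hat D_i\cdot\hat D_j=-\operatorname{lk}(L_i,L_j)\quad(i\neq j),\qquad\sum\theta_i[\hat D_i]=-\sum x_v(\theta)[E_v].$$

Consider the surfaces $\hat D_i$ with weights $\theta_i$, and the spheres $E_v$, $v\notin Z$, whose weights are the fractional parts $\{x_v(\theta)\}$. The weighted sum of their classes is the integral class $-\sum\lfloor x_v(\theta)\rfloor[E_v]$. So Lemma 4.1 applies, and the character (4) extends $\chi_\theta$.

Since $x_v(\bar\theta)=m_v-x_v(\theta)$, passing to $\bar\theta$ preserves $Z$ and replaces each weight $y$ by $1-y$. The sum of the pairwise intersection numbers of our surfaces is $k_0-\operatorname{lk}L$. Let $W$ be the part of their exterior which lies in $P$. By Lemma 4.1 and additivity,
$$\operatorname{sign}_\chi W-\operatorname{sign}A-\sigma_L(\theta)=-2\lfloor x(\theta)\rfloor^TA\lfloor x(\bar\theta)\rfloor+k_0-\operatorname{lk}L.\tag{7}$$

To compute $H_*(W;\chi)$, cover $W$ by its parts $W_v$ lying in the individual disk bundles. There are no triple intersections.

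- If $v\notin Z$, then $W_v$ and all $W_v\cap W_w$ are homotopy equivalent to circle bundles with fiber $h_v$, so they are acyclic.
- If $v\in Z$, then $W_v$ is homotopy equivalent to $E_v$ with one puncture for each neighbour outside $Z$. For adjacent $v,w\in Z$, the set $W_v\cap W_w$ is contractible.

By the Mayer–Vietoris sequence, $H_j(W;\chi)=0$ for $j\ge3$, and the unpunctured spheres $E_v$, $v\in U$, form a basis of $H_2(W;\chi)$. The local system is trivial near their union, so the intersection matrix is $A_U$. Together with (7), this proves the first formula.

The same cover shows that the Euler characteristic of $W$ is $2|Z|-k_1-k_2$. Since $H_0(W;\chi)=0$, we get
$$\dim H_1(W;\chi)=|U|-2|Z|+k_1+k_2 .$$
By duality $H_1(W,\partial W;\chi)=0$, so the sequence
$$H_2(W;\chi)\to H_2(W,\partial W;\chi)\to H_1(\partial W;\chi)\to H_1(W;\chi)\to0$$
is exact. The first map has matrix $A_U$, and $H_1(\partial W;\chi)=H_1(X;\chi)$. This proves the second formula. ∎

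As in [17], let $((t))=\frac12-\{t\}$ for $t\notin\mathbb Z$ and $((t))=0$ for $t\in\mathbb Z$. Using (6) in place of (5) in the proof, we obtain the following form of the theorem.

**Corollary 5.2.** *With the sum taken over the edges of $G^+$,*
$$\sigma_L(\theta)=\operatorname{sign}A_U-\operatorname{sign}A-4\sum_{vw}((x_v))((x_w))+q(\theta),$$
*where*
$$q=2\sum_{v\in V}e_v\{x_v\}(1-\{x_v\})+2\sum_i(A^{-1})_{v(i)v(i)}\theta_i(1-\theta_i)+\sum_{i<j}\operatorname{lk}(L_i,L_j)(1-2\theta_i)(1-2\theta_j).$$
*The function $q$ is continuous and tends to $\operatorname{lk}L$ as $\theta\to0$.*

## 6. Constancy on the faces of the Alexander arrangement

Let $\Delta_L\neq0$. By Theorem 2.2, the zero set of $\Delta_L$ in $]0,1[^r$ is cut out by finitely many hyperplanes. Two points of the cube belong to the same *face* if, for each of these hyperplanes, they both lie on it or both lie strictly on the same side of it.

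**Theorem 6.1.** *Let $L$ be a graph link with $\Delta_L\ne0$. Then $\sigma_L$ and $\mathrm n_L$ are constant on each face.*

**Remark 6.2.** For a Seifert link with positive weights, all the hyperplanes are level sets of one linear form, and we recover [17, Prop. 10.1]. For faces of positive codimension the theorem does not follow from the fact that $\Delta_L$ is the determinant of a Hermitian matrix: consider $\left(\begin{smallmatrix}s&t\\t&0\end{smallmatrix}\right)$ on the line $t=0$. Nor is it immediate from Theorem 5.1, because $Z$ and $U$ may vary along a face.

*Proof of Theorem 6.1.* For a connected set $C\subset V$, let $o_C$ be the number of edges of $G^+$ leaving $C$. Then $\sum_{v\in C}(d_v-2)=o_C-2$. For a component $C$ of $Z$, let $a_C=|C\setminus U|\ge1$. Theorem 5.1 can be rewritten as
$$\nu=\sum_C(o_C-2),\qquad \mathrm n_L=\sum_C\big(o_C-a_C-1+\operatorname{null}A_{U\cap C}\big).\tag{8}$$
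By Lemma 2.1(a), $o_C\ge2a_C$. So each term of the second sum is non-negative, and it vanishes exactly when $a_C=1$, $o_C=2$ and $A_{U\cap C}$ is non-degenerate. We call such a component *negligible*. It contributes nothing to $\nu$, $\mathrm n_L$ or $\rho$.

Let $Z_0=\{v\mid x_v\equiv0\}$. For generic $\theta$ we have $Z=Z_0$, and $\mathrm n_L=0$ because $\Delta_L\neq0$. So all components of $Z_0$ are negligible. By Theorem 2.2, $\nu(\theta)$ is then the order of vanishing of $\Delta_L$ at $\theta$, and hence it is constant on each face.

Faces are convex. By Lemma 3.1 it is therefore enough to prove the following assertion.

*Fix $\theta$ and $\xi\in\mathbb R^r$, and let $\theta'=\theta+t\xi$ with $t\neq0$ small. If $\nu(\theta')=\nu(\theta)$, then $\rho(\theta')=\rho(\theta)$.*

Let $y=x(\xi)$, $Z=Z(\theta)$ and $Z'=Z(\theta')=\{v\in Z\mid y_v=0\}$. Let $S$ be the union of $Z\setminus Z'$ and of the components of $Z_0$ adjacent to $Z\setminus Z'$. Let $T=Z\setminus S$.

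A component of $Z_0$ has exactly two outside neighbours $k,w$, and $x_k+x_w\equiv0$ by (2). If one of them is in $Z\setminus Z'$, then so is the other. Therefore:

- $Z'$ is the union of $T$ and of some negligible components of $Z'$;
- each edge leaving $S$ starts at a vertex $k$ with $y_k\ne0$ and does not end in $Z_0$.

In particular,
$$0=\nu(\theta)-\nu(\theta')=\sum_K(o_K-2),\tag{9}$$
where $K$ runs over the components of $S$.

Suppose that $o_K=1$. By Lemma 2.1(a), the edge leaving $K$ ends at some $v\in T$. Let $c$ be $y|_K$ extended by zero. Since $y_v=0$ and $K$ has no arrows, $Ac$ is a multiple of $\mathbf 1_v$. Then $v\in Z_0$ by Lemma 2.1(b), a contradiction. So (9) gives $o_K=2$ for all $K$. By Lemma 2.1(a) there are two cases.

*Case 1. Both edges leave $Z$, and they start at the same vertex $k$.* Then $K$ is a component of $Z$ with $a_K=1$. Since $x_k\not\equiv0$, Lemma 2.1(b) shows that $A_{K\setminus k}$ is non-degenerate. So $K$ is negligible, and we discard it.

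*Case 2. The edges are $kv$ and $k'v'$ with $v,v'\in T$.* Then $v\ne v'$, $K\subset U(\theta)$ and $y|_K\in\ker A_K$. If this kernel had dimension at least 2, it would contain a vector $c\neq0$ with $c_{k'}=0$, and Lemma 2.1(b) would give $v\in Z_0$. So $y|_K$ spans $\ker A_K$.

Let $\mathcal K$ be the set of components in Case 2, and let $U'=U(\theta')\cap T$. Apart from the discarded components,
$$U(\theta)=U'\sqcup\bigsqcup_{K\in\mathcal K}K\sqcup R,$$
where $R$ consists of the vertices of $T\cap U(\theta)$ adjacent to $S$.

Regard each $K\in\mathcal K$ as an edge joining $v$ and $v'$. This gives a forest $\Phi$ with vertex set $T$. By Lemma 2.1(a) applied to $Z'$, each vertex of $R$ has valency at least 2 in $\Phi$. We claim that the map
$$\bigoplus_{K\in\mathcal K}\ker A_K\to\mathbb R^R,\qquad c\mapsto(Ac)|_R,\tag{10}$$
is onto. Let $\lambda\in\mathbb R^R$ be orthogonal to its image, and extend $\lambda$ by zero to $T$. Then $\lambda_vy_k+\lambda_{v'}y_{k'}=0$ for each edge of $\Phi$. So the support of $\lambda$ is a union of components of $\Phi$ contained in $R$. Every finite tree has a vertex of valency at most 1, whence $\lambda=0$.

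The matrix $A_{U(\theta)}$ is $A'=A_{U'}\oplus\bigoplus A_K$ bordered by the rows and columns of $R$. Let $c$ be in its kernel. Pairing the equation $A_{U(\theta)}c=0$ with $\ker A'$ and using that (10) is onto, we get $c|_R=0$. So the kernel consists of the vectors $c\in\ker A'$ with $(Ac)|_R=0$, and
$$\operatorname{null}A_{U(\theta)}=\operatorname{null}A_{U'}+|\mathcal K|-|R|.$$
When we pass from $\theta'$ to $\theta$ and ignore the negligible components set aside above, $k_2$ grows by $\sum_{\mathcal K}(|K|+1)$ and $|U|$ grows by $\sum_{\mathcal K}|K|+|R|$. Hence $\rho=k_2-|U|-\operatorname{null}A_U$ does not change. ∎

## 7. Algebraic links and multiplier ideals

Let $f=f_1\cdots f_r$ be a reduced germ on $(\mathbb C^2,0)$ with irreducible factors $f_i$, link $L$ and Milnor number $\mu$. Let $G$ be the dual graph of an embedded resolution $\pi\neq\mathrm{id}$. Then $A$ is negative definite and $x_v(\theta)=\sum\theta_i\operatorname{ord}_{E_v}f_i$. The mixed multiplier ideal is
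$$\mathcal J(\theta)=\{g\in\mathcal O_{\mathbb C^2,0}\mid\operatorname{ord}_{E_v}(g\,dz_1\wedge dz_2)\ge\lfloor x_v(\theta)\rfloor\text{ for all }v\}.$$
Let $\ell(\theta)=\dim\mathcal O/\mathcal J(\theta)$, and let $j(\theta)=\ell(\theta)-\ell((1-\varepsilon)\theta)$ for small $\varepsilon>0$.

**Theorem 7.1.** *For all $\theta\in\,]0,1[^r$,*
$$\sigma_L(\theta)+\mathrm n_L(\theta)=2\ell(\theta)+2\ell(\bar\theta)-\mu+\operatorname{lk}L,$$
$$\mathrm n_L(\theta)=j(\theta)+j(\bar\theta)-(k_2-|U|).$$

**Remark 7.2.** On the diagonal this corresponds to the known relation between signatures and the spectrum [3, §2.4]. The nullity has been studied in the language of characteristic varieties [2], [5], and its connection with these ideals is the subject of [5]. Jumps of mixed multiplier ideals are computed from the resolution in [1]. The new point is the multivariate signature.

*Proof of Theorem 7.1.* Let $K$ be the relative canonical divisor and $M=\sum\lfloor x_v(\theta)\rfloor E_v$. Let $\bar M$ be the same divisor for $\bar\theta$. By local vanishing [14, Thm. 9.4.1], $R^1\pi_*\mathcal O(K-M)=R^1\pi_*\mathcal O(K)=0$. (An irrational $\theta$ may be replaced by a slightly larger rational one with the same $M$.) By Riemann–Roch,
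$$\ell(\theta)=\chi(\mathcal O_M(K))=\tfrac12(K-M)\cdot M.\tag{11}$$

Let $Q=\sum(m_v-1)E_v$ and $E_Z=\sum_{v\in Z}E_v$, so that $M+\bar M=Q+E_Z$. By (2) and adjunction,
$$Q\cdot E_v=-e_v-d_v,\qquad(K-Q)\cdot E_v=d_v-2.$$
Hence $(K-Q)\cdot E_Z=\nu$ and $(Q+E_Z)\cdot E_Z=-k_1$. A'Campo's formula $\sum m_v(d_v-2)=\mu-1$ and the equality $\sum(d_v-2)=r-2$ give $(K-Q)\cdot Q=\mu-r+1$. By (11),
$$2\ell(\theta)+2\ell(\bar\theta)-2M\cdot\bar M=(K-Q-E_Z)\cdot(Q+E_Z)=\mu-r+1+\nu+k_1.$$
On the other hand, $k_0+k_1+k_2=|V|-1+r$, so Theorem 5.1 gives
$$\sigma_L+\mathrm n_L-2M\cdot\bar M-\operatorname{lk}L=|V|-k_0-k_2+\nu=1-r+\nu+k_1.$$
This proves the first formula.

Replacing $\theta$ by $(1-\varepsilon)\theta$ replaces $M$ by $M-E_Z$. Hence $2j(\theta)=(K-2M+E_Z)\cdot E_Z$, and so $j(\theta)+j(\bar\theta)=(K-Q)\cdot E_Z=\nu$. Since $\rho=k_2-|U|$, the second formula follows. ∎

## 8. A Hirzebruch-type formula for non-degenerate singularities

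Suppose in addition that $f$ is *Newton non-degenerate*: its truncation to each compact edge of its Newton polygon has no multiple factor other than $z_1,z_2$. We allow $f$ to be divisible by $z_1$ or $z_2$. Let $\Pi_i$ be the convex hull of $\operatorname{supp}f_i+\mathbb R^2_{\ge0}$, and consider the Minkowski sum
$$\Pi_\theta=\theta_1\Pi_1+\dots+\theta_r\Pi_r .$$
Among the points of $\mathbb Z_{>0}^2$, let $N_\theta$ be the number of those outside $\Pi_\theta$, let $B_\theta$ be the number of those on $\partial\Pi_\theta$ (vertices included), and let $C_\theta$ be the number of those which are vertices of $\Pi_\theta$.

**Theorem 8.1.** *For all $\theta\in\,]0,1[^r$,*
$$\sigma_L(\theta)=2N_\theta+2N_{\bar\theta}+B_\theta+B_{\bar\theta}+C_\theta-\mu+\operatorname{lk}L,\qquad \mathrm n_L(\theta)=B_\theta+B_{\bar\theta}-C_\theta.$$

**Remark 8.2.** For a torus link with cores and $\theta$ on the diagonal, $C_\theta=0$, and $N_\theta$, $N_{\bar\theta}$ count the integral points in the two corner triangles of the parallelogram of [17, Prop. 9.1].

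*Proof of Theorem 8.1.* Take a toric resolution, given by a regular fan with primitive vectors $\alpha_0=(1,0),\alpha_1,\dots,\alpha_s,\alpha_{s+1}=(0,1)$, $s\ge 1$, which include the normals to all edges. Then $G$ is the chain $1,\dots,s$, and $x_v(\theta)=\min_{\Pi_\theta}\langle\alpha_v,\cdot\rangle$. Define $x_0$ and $x_{s+1}$ by the same formula; they lie in $[0,1[$.

The ideal $\mathcal J(\theta)$ is monomial. For $p=(a,b)\in\mathbb Z^2_{>0}$, the form $z_1^{a-1}z_2^{b-1}dz_1\wedge dz_2$ has order $\langle\alpha_v,p\rangle-1$ along $E_v$. So, as in Howald's theorem [13], $z_1^{a-1}z_2^{b-1}\in\mathcal J(\theta)$ if and only if $p$ is an interior point of $\Pi_\theta$. Thus $\ell(\theta)=N_\theta+B_\theta$ and $j(\theta)=B_\theta$. By Theorem 7.1 it remains to show that $k_2-|U|=C_\theta$.

For $0\le v\le s$, define $p_v$ by $\langle\alpha_v,p_v\rangle=x_v$ and $\langle\alpha_{v+1},p_v\rangle=x_{v+1}$. These points are the vertices of $\Pi_\theta$, with repetitions. By regularity, $p_v\in\mathbb Z^2$ if and only if $x_v,x_{v+1}\in\mathbb Z$.

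Call $v$ *marked* if $p_{v-1}\ne p_v$, that is, if $E_v$ meets a branch other than the axes. If no vertex is marked, then $L$ is the unknot or the Hopf link and the theorem is clear. Otherwise the marked vertices, which are never in $U$, cut the chain into inner segments and two tails (possibly without edges). The point $p_v$ is the same for all edges $(v,v+1)$ of one part.

If this point is not integral, the part has no edge inside $Z$ and no vertex in $U$. If it is integral, the whole part lies in $Z$, and its unmarked vertices lie in $U$. Indeed, an axis can give an arrow only at the end of a tail, and in that case $x_0$ or $x_{s+1}$, respectively, is not an integer.

So a tail contributes 0 to $k_2-|U|$, and an inner segment contributes 1 or 0 according as its point is integral or not. The vertices of $\Pi_\theta$ given by the inner segments have positive coordinates, while each of the two extreme vertices has a coordinate in $[0,1[$. Hence $k_2-|U|=C_\theta$. ∎

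## 9. Slopes of graph links

Let $K\cup L$ be a graph link, where $L$ is as in §2 and $K$ is one more fiber over a vertex $v_0$. Let $\omega\in(\mathbb C^*\setminus\{1\})^r$ be a character, not necessarily unitary, which is *admissible*, that is, $\omega([K])=1$. We extend it by 1 on the meridian $m$ of $K$. Let $l$ be the Seifert longitude of $K$, let $X'$ be the exterior of $K\cup L$, and let $T_K\subset\partial X'$ be the torus around $K$.

Following [8], the *slope* $(K/L)(\omega)$ is defined if the kernel of $H_1(T_K;\mathbb C)\to H_1(X';\omega)$ is one-dimensional. It equals $-a/b$ if this kernel is spanned by $am+bl$.

Let $Z=\{v\mid\omega(h_v)=1\}$, and define $U$ as in §2, using the graph of $L$. Admissibility means that $v_0\in Z$.

**Theorem 9.1.** *The slope is defined at every admissible $\omega$, and*
$$(K/L)(\omega)=\begin{cases}(A^{-1})_{v_0v_0}&\text{if }v_0\notin U,\\ (A^{-1})_{v_0v_0}-c_{v_0}&\text{if }v_0\in U\text{ and }A_Uc=\mathbf 1_{v_0}\text{ for some }c\in\mathbb Q^U,\\ \infty&\text{otherwise.}\end{cases}$$

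*Proof.* On $T_K$ we have $l=h_{v_0}+(A^{-1})_{v_0v_0}m$. If $v\in Z\setminus U$, the local system on the piece $X'_v$ comes from a non-trivial local system on the base. The twisted $H_0$ of the base vanishes, so $h_v=0$ in $H_1(X';\omega)$ by the Künneth formula. If $v_0\notin U$, this gives $l=(A^{-1})_{v_0v_0}m$ in $H_1(X';\omega)$.

Let $v_0\in U$. The local system is trivial on $\bigcup_{v\in U}X'_v$. So the relations (1) for $K\cup L$ at the vertices of $U$ hold in $H_1(X';\omega)$, where they read
$$\sum_{w\in U}A_{vw}h_w=-\delta_{vv_0}m\qquad(v\in U).$$
If $A_Uc=\mathbf 1_{v_0}$, they give $h_{v_0}=-c_{v_0}m$. If there is no such $c$, then some $c\in\ker A_U$ has $c_{v_0}\ne0$, and they give $m=0$.

In all cases the kernel contains a non-zero vector of the stated slope. The same holds for $\omega^{-1}$. By duality the two kernels are orthogonal for the intersection form of $T_K$, so both are one-dimensional. ∎

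**Remark 9.2.** Question 11.1 of [17] also asks whether the slope can always be found from [8, Thm. 3.21]. That theorem expresses it via the ratio of $\partial_t\nabla_{K\cup L}(1,\sqrt\omega)$ and $\nabla_L(\sqrt\omega)$, where $\nabla$ is the Conway function, provided the ratio is not $0/0$. The answer is negative. For $K\cup L=T(4,4)$ we have $\Delta_{K\cup L}=(tt_1t_2t_3-1)^2$ and $\Delta_L=t_1t_2t_3-1$, so the ratio is $0/0$ at every admissible character. Theorem 9.1 with $A=(-1)$ gives the slope $-1$.

## 10. Seifert forms of links at infinity

Let $\Sigma=S^3$, and suppose that
$$m_v\ne0\quad\text{whenever }d_v\ne2.\tag{12}$$
Then $L$ is fibered, its monodromy has characteristic polynomial $(t-1)\prod_{d_v\neq2}(t^{m_v}-1)^{d_v-2}$, and the Jordan blocks have size at most 2 [10, §§11, 13, 14].

The complexified Seifert form is an orthogonal sum with one summand for each Jordan block. Each summand is determined by its eigenvalue, its size and a sign. For $\lambda=e^{2\pi i\tau}\neq1$, let $\sigma_{\lambda\pm}$ be the one-sided limits of the Levine–Tristram signature. With a suitable normalization of the signs, the following holds [3, §§2.1, 2.4]. The number of blocks with eigenvalue $\lambda$ is $\mathrm n_\lambda$, and the sums of the signs of those of size 1 and of size 2 are, respectively,
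$$s_1(\lambda)=\tfrac12(\sigma_{\lambda+}-\sigma_{\lambda-}),\qquad s_2(\lambda)=\sigma_\lambda-\tfrac12(\sigma_{\lambda+}+\sigma_{\lambda-}).$$
We take $Z,U,\nu,\rho$ at $\theta=(\tau,\dots,\tau)$ and set $\eta_v=\operatorname{sign}m_v$, so that $\eta_w=1$ for arrowheads.

**Proposition 10.1.** *Assume (12). For $\lambda\ne1$ there are $\rho$ blocks of size 2 and $\nu-2\rho$ blocks of size 1, and*
$$s_1(\lambda)=-2\sum_{v\in Z}\eta_v\sum_{w\sim v}((m_w\tau)),\qquad s_2(\lambda)=\operatorname{sign}A_U+\sum_{\text{edges }vw\subset Z}\eta_v\eta_w .$$
*Moreover, $\lim_{\tau\to+0}\sigma_\lambda=-\operatorname{sign}A-\sum\eta_v\eta_w$, where the sum is over all edges of $G^+$.*

*Proof.* There are $\nu-\rho$ blocks and their total size is $\nu$, which gives the first statement. By (2) and (12), no two adjacent vertices have $m_v=m_w=0$, so $U=\varnothing$ for generic $\tau$. For $v\in Z$, the one-sided limits of $((m_v\tau))$ are $\pm\eta_v/2$. The formulas now follow from Corollary 5.2 and (3). ∎

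Let $f\in\mathbb C[z_1,z_2]$ be reduced and non-constant. Choose a smooth compactification of $\mathbb C^2$ in which the divisor at infinity $\bigcup E_v$ and the closure of $\{f=0\}$ have normal crossings along that divisor. Let $G$ be the dual graph, with an arrow for each branch at infinity. Then $m_v=\operatorname{ord}_{E_v}f$, and $\operatorname{sign}A=2-|V|$ by the Hodge index theorem. The link at infinity $L^\infty$ is the link of $G$ with the ambient orientation and all components reversed (see [16]). So its signatures are opposite to those given by $G$.

We say that $f$ is *polar* if the compactification can be chosen so that $f$ has a pole along every $E_v$. A toric compactification shows that this holds when $f$ is Newton non-degenerate at infinity and contains a pure positive power of each variable. The curve of [17, §11.2] is an example.

**Theorem 10.2.** *(a) Let $L$ be the link of a reduced germ $f$, or the link at infinity of a polar polynomial $f$. In both cases the eigenvalue 1 part of the Seifert form is negative definite of rank $r-1$. In both cases, for $\lambda\ne1$,*
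$$s_1(\lambda)=-2\sum_{v\in Z}\sum_{w\sim v}((m_w\tau)),$$
*and there are $k_2-|U|$ blocks of size 2. These blocks are all positive for a germ and all negative for a polar polynomial.*

*(b) The link at infinity of $(z_1z_2-1)^2=z_1^3$ is fibered and has a positive block of size 2.*

The case of a germ is Neumann's theorem [15], included for comparison. The polar case is close to the theory of uniform twists [10, §14] and to the Hodge-theoretic results of [3, §3].

*Proof.* (a) The numbers $m_v$, $v\in V$, all have the same sign. By (2), for $c\neq0$ supported on $U$,
$$c^TAc=-\sum_{\text{edges }vw\text{ of }G}m_vm_w\Big(\frac{c_v}{m_v}-\frac{c_w}{m_w}\Big)^2<0 .$$
The inequality is strict because $U\ne V$. So $A_U$ is negative definite, and Proposition 10.1 gives $s_2=k_2-|U|=\rho$ for the link of $G$. At infinity the change of orientation reverses the sign of $s_2$. In $s_1$ it is compensated by $\eta_v=-1$.

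For a germ, the limit of $\sigma_\lambda$ at $\lambda=1$ is $|V|-(|V|-1+r)=1-r$. At infinity it is $-\big(|V|-2-(|V|-1-r)\big)=1-r$.

Let $S$ be the Seifert matrix. The eigenvalue 1 has multiplicity $r-1$, so its generalized eigenspace is $\ker(S-S^T)$, on which $S$ is symmetric. On the complementary summand $S-S^T$ is real and non-degenerate, so that summand contributes 0 to the limit. Hence $S$ has signature $1-r$ on $\ker(S-S^T)$.

Part (b) is proved in §11.2. ∎

## 11. Some examples

### 11.1. Two transverse cusps

Let $f=(z_1^3-z_2^2)(z_1^2-z_2^3)$, as in [17, §11.1]. Here $\mu=11$ and $\operatorname{lk}L=4$. The polygon $\Pi_\theta$ is cut out in the positive quadrant by
$$2a+3b\ge6\theta_1+4\theta_2,\qquad3a+2b\ge4\theta_1+6\theta_2 .$$
Only the five points $(1,1)$, $(2,1)$, $(1,2)$, $(3,1)$, $(1,3)$ can contribute to Theorem 8.1.

The middle vertex $(2\theta_2,2\theta_1)$ is integral only for $\theta=(\frac12,\frac12)$. This is the point of the open square at which the splice formula needs slopes. There $N_\theta=0$ and $B_\theta=C_\theta=1$, so $\sigma_L=3-11+4=-4$ and $\mathrm n_L=1$, in agreement with [17].

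For each splice component Theorem 9.1 gives the slope $-1+\frac13=-\frac23$. The value $\frac23$ in [17] comes from the ratio of Conway functions. That ratio requires a sign normalization: for $T(3,3)$, for instance, it changes sign with the choice of one square root.

### 11.2. A link at infinity with a positive block

Let $f=t^2-z_1^3$, where $t=z_1z_2-1$. Compactify the torus with coordinates $(z_1,t)$ using the regular fan formed by $(0,1)$ and the eight vectors $\alpha_v$ below. Blow up the point $t=-1$ of $E_4=\{z_1=0\}$. The complement of $E_1\cup\dots\cup E_8$ is then the affine plane with coordinates $z_1$ and $z_2=(t+1)/z_1$. The graph $G$ is a chain with the following data.

| $v$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $\alpha_v$ | $(1,2)$ | $(2,3)$ | $(1,1)$ | $(1,0)$ | $(0,-1)$ | $(-1,-2)$ | $(-2,-3)$ | $(-1,-1)$ |
| $e_v$ | $-2$ | $-1$ | $-3$ | $-2$ | $-2$ | $-2$ | $-1$ | $-2$ |
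| $m_v$ | $3$ | $6$ | $2$ | $0$ | $-2$ | $-4$ | $-6$ | $-3$ |

The curve $(z_1,t)=(s^2,s^3)$ gives one arrow at $v=2$ and one at $v=7$. Condition (12) holds, so $L^\infty$ is fibered, with characteristic polynomial $(t-1)(t^3+1)^2$.

For $\lambda=-1$ we have $Z=\{2,\dots,7\}$, $U=\{3,4,5,6\}$ and $k_2=5$, and $A_U$ is negative definite. Hence $\rho=1$. The five edges inside $Z$ have $\eta_v\eta_w=1,0,0,1,1$, so the link of $G$ has $s_2(-1)=-4+3=-1$. Therefore $L^\infty$ has exactly one block of size 2 with eigenvalue $-1$, and this block is positive. This proves Theorem 10.2(b). ∎

**Question 11.1.** Is there an analogue of Theorem 7.1 for links at infinity, with the colengths replaced by dimensions of spaces of polynomial 2-forms with bounded poles?
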